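# Growth of the $u$-plane integral for arbitrary metrics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We evaluate the $u$-plane integral of SU(2) Donaldson-Witten theory on any four-manifold with $(b_1,b_2^+)=(0,1)$, for every period point $J$ and every 't Hooft flux, as a compact contour integral of a generalized Mordell integral. This proves that the generating function of point and surface correlators is entire, as conjectured by Korpas, Manschot, Moore and Nidaiev. Our main result is the exact growth exponent of the correlators in the number $\ell$ of point observables. It equals $(b_2-10-m(J))/8$, where $m(J)$ is the minimal norm of a characteristic covector of the lattice of integral anti-self-dual classes. For almost every $J$ the exponent is $(b_2-10)/8$, so that correlators are unbounded when $b_2>10$. The period point at which a universal decay was previously observed is the unique minimum of the exponent, up to automorphisms of the lattice.

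## 1. Introduction

Topologically twisted $\mathcal N=2$ Yang-Mills theory realizes Donaldson invariants as correlation functions [1]. On a four-manifold $M$ with $b_2^+=1$, a correlator is the sum of a Seiberg-Witten (SW) term and an integral over the Coulomb branch [2],
$$\langle\mathcal O\rangle=\langle\mathcal O\rangle_{\rm SW}+\Phi[\mathcal O].\tag{1.1}$$
The $u$-plane integral $\Phi$ depends on the metric through the period point $J$.

Korpas, Manschot, Moore and Nidaiev [3] expressed $\Phi$ in terms of mock modular forms at one convenient period point for each intersection form. Other period points are reached by wall-crossing [4, 5, 6]. On numerical evidence they proposed that the generating function $\Phi[e^{2pu+I(x)}]$ of point and surface observables is entire. They also proposed that $\Phi[u^\ell]\sim1/(\ell\log\ell)$, independently of $M$. Wall-crossing does not readily carry such statements to other $J$, since the walls become dense as $\ell\to\infty$.

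This paper treats all period points at once. Theorem 1 gives a closed formula for $\Phi$ and shows that the generating function is entire. We use it to determine the exponents
$$\gamma[\mathcal O]=\limsup_{\ell\to\infty}\frac{\log|\Phi[u^\ell\,\mathcal O]|}{\log\ell}.\tag{1.2}$$
Let $L_J$ be the lattice of integral classes orthogonal to $J$, which are the fluxes of abelian instantons. Let $m(J)$ be the minimal norm of a characteristic covector of $L_J$. Our main result, Theorem 2, is
$$\boxed{\ \sup_{s,\,x}\ \gamma[I(x)^s]=\frac{b_2-10-m(J)}{8}\ }\tag{1.3}$$
for every $M$, every flux and every $J$. The picture that results is as follows.

- For almost every $J$ the exponent is $(b_2-10)/8$. Point observables alone attain it whenever the selection rule allows them to be non-zero (Theorem 3).
- The exponent is at least $-9/8$. Equality holds exactly when $J=(1,0,\dots,0)$ in a diagonal basis, which is the choice of [3]. There the decay is $\ell^{-9/8}(\log\ell)^{-1/2}$. The proposed law therefore fails, and its independence of $b_2$ is special to this period point.
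- Each correlator is piecewise constant in $J$. Nevertheless, for odd intersection forms with $b_2\ge2$, the exponent is discontinuous on a dense set.
- For no $J$ with $J^2=1$ is $\Phi$ of finite type in the sense of Kronheimer and Mrowka [7].

The last statement contrasts with $b_2^+>1$, where finite type always holds [8]. For $b_2^+=1$, Göttsche [4] observed from wall-crossing that simple type can occur only at special period points. Göttsche and Zagier [5] obtained structure theorems on the boundary of the positive cone.

Several of our tools come from earlier work. Mordell integrals [9] measure the failure of modularity of Appell-Lerch sums [10]. Our anti-derivative is a form of the complementary error function of [10, 11]. Stokes' theorem was applied to divergent modular integrals in [2, 3, 12], and $\tau$, $\bar\tau$ are treated as independent variables in [13]. The new ingredient is a tempered distribution that encodes the Mordell integral for arbitrary $J$, and whose support we can determine exactly.

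All theorems concern the regularized integral defined in Section 4. Its relation to Donaldson invariants through (1.1) is taken from [2] and is not reproved.

Sections 2, 3 and 4 fix the Seiberg-Witten geometry, the lattices and the integrand. Section 5 evaluates the integral and Section 6 derives its asymptotics. Three appendices contain supporting calculations and estimates.

## 2. Seiberg-Witten theory

We set the dynamical scale to 1 and write $q=e^{2\pi i\tau}$ and $y={\rm Im}\,\tau$. The Jacobi theta constants are normalized as in [3], so that $\vartheta_3=\sum_jq^{j^2/2}$. The order parameter, its derivative $h=du/da$ and the contact term are [2, 14]
$$u=\frac{\vartheta_2^4+\vartheta_3^4}{2\vartheta_2^2\vartheta_3^2},\qquad h=\frac2{\vartheta_2\vartheta_3},\qquad T=-\frac{h^2}{2\pi i}\,\partial_\tau\log\vartheta_4 .\tag{2.1}$$
The function $u$ identifies $\mathbb H/\Gamma^0(4)$ with $\mathbb C\setminus\{\pm1\}$. The cusps $i\infty,0,2$ correspond to $u=\infty,1,-1$. The shift $\tau\mapsto\tau+2$ sends $(u,h,T,\vartheta_4)$ to $(-u,-ih,-T,\vartheta_4)$.

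Near the monopole point $u=1$ we use the dual functions
$$u_D=\frac{\vartheta_3^4+\vartheta_4^4}{2\vartheta_3^2\vartheta_4^2}=1+32q+\dots,\qquad h_D=\frac2{\vartheta_3\vartheta_4}=2+\dots,\qquad T_D=\frac{h_D^2}{2\pi i}\,\partial_\tau\log\vartheta_2 .\tag{2.2}$$
They are holomorphic functions of $q$ in the unit disc. The inversion formulae for the $\vartheta_j$ give
$$u(-1/\tau)=u_D,\quad h(-1/\tau)=\frac{h_D}{-i\tau},\quad \vartheta_4(-1/\tau)=\sqrt{-i\tau}\,\vartheta_2,\quad T(-1/\tau)=T_D+\frac{h_D^2}{4\pi i\tau}.\tag{2.3}$$
The function $u_D$ maps the half-lines ${\rm Re}\,\tau=\mp\frac12$, $y\ge\frac12$ to the lower and upper edges of the interval $[0,1)$.

## 3. Four-manifolds with $b_2^+=1$

### 3.1 Lattices

Let $M$ be closed and oriented with $(b_1,b_2^+)=(0,1)$. The lattice $L=H^2(M,\mathbb Z)/{\rm torsion}$ is unimodular of signature $(1,n)$, with $n=b_2-1$ and $\sigma=1-n$. We write $B$ for the intersection form, $z^2=B(z,z)$ and $V=L\otimes\mathbb R$. Homology and cohomology are identified by Poincaré duality. We fix a characteristic vector $K\in L$ and an 't Hooft flux $\mu\in L/2$.

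A period point is a vector $J\in V$ with $J^2=1$. It need not be rational, and it may lie on walls. For $z\in V\otimes\mathbb C$ put
$$z_+=B(z,J),\qquad z_-=z-z_+J .$$
Note that $z_+$ is a number. For real $z$ we set $|z_-|^2=-z_-^2$ and $|z|^2=z_+^2+|z_-|^2$. This is a Euclidean norm on $V$.

### 3.2 The anti-self-dual lattice

The lattice $L_J=L\cap J^\perp$ is negative definite. Define
$$m(J)=\min\{|c|^2:\ c\in L_J\otimes\mathbb R,\ \ B(c,l)\equiv l^2 \bmod 2\ \text{ for all } l\in L_J\},\tag{3.1}$$
so that $m(J)=0$ if $L_J=0$. Let $S_J$ be the closure of $L+K/2+\mathbb RJ$ in $V$.

**Lemma 1.** *We have $\min_{z\in S_J}|z|^2=m(J)/4$. Moreover $0\le m(J)\le n$. The value $0$ occurs exactly when $L_J$ is even, and the value $n$ exactly when $L_J\cong n\langle-1\rangle$.*

*Proof.* The characters of $V/L$ that are trivial on $\mathbb RJ$ are $e^{2\pi iB(l,\cdot)}$ with $l\in L_J$. By Kronecker's theorem, the closure of $L+\mathbb RJ$ is their common kernel. Hence $z\in S_J$ if and only if $B(2z,l)\equiv l^2 \bmod 2$ for all $l\in L_J$. This condition involves only the orthogonal projection of $z$ to $L_J\otimes\mathbb R$, which proves the first claim. The zero covector is characteristic exactly when $L_J$ is even.

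For the upper bound we use a theorem of Owens and Strle [15, Theorem 1], which extends that of Elkies [16]. A positive definite integral lattice of rank $r$ and determinant $d$ has a characteristic covector of norm at most $r-1+1/d$ for odd $d$, and at most $r-1$ for even $d$. The inequality is strict unless the lattice is $(r-1)\langle1\rangle\oplus\langle d\rangle$. So $m(J)\le n$, with equality only for $n\langle-1\rangle$. That lattice does have $m=n$. ∎

By Lemma 1, $m(J)=4\inf_{k\in L+K/2}|k_-|^2$, so $m$ is upper semicontinuous. It vanishes for almost every $J$, and is therefore continuous exactly at its zeros. It is positive on the hyperplanes $l^\perp$ with $l^2$ odd and negative. These are dense when $L$ is odd and $n\ge1$.

For example, take $L=\langle1\rangle\oplus\langle-1\rangle$ and $J\propto(a,b)$ with $a,b$ coprime. Then $m(J)=1/(a^2-b^2)$ if $a+b$ is odd. For all other $J$ it vanishes.

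## 4. Path integral and correlation functions

We replace $\bar\tau$ by an independent variable $w$ in the lower half-plane and put $Y=-i(\tau-w)$. For $k\in V$ and $\rho\in V\otimes\mathbb C$ let
$$\psi_k(\tau,w,\rho)=\frac{i}{2\sqrt Y}\Big(k_++\frac{i\rho_+}Y\Big)\exp\Big(\frac{\pi\rho_+^2}Y-\pi iwk_+^2+\pi i\tau|k_-|^2-2\pi iB(k_-,\rho)\Big).\tag{4.1}$$
The $u$-plane integrand is the restriction to $w=\bar\tau$ of
$$\Omega=\frac2\pi\,h\,\vartheta_4^\sigma\,e^{2pu+x^2T}\sum_{k\in L+\mu}e^{\pi iB(k,K)}\,\psi_k\Big(\tau,w,\frac{hx}{2\pi}\Big)\,du\wedge dw .\tag{4.2}$$
This is the $\Gamma^0(4)$-invariant integrand of Moore and Witten [2] in the normalization of [3], where $\frac2\pi h\vartheta_4^\sigma du$ is written $\tilde\nu\,d\tau$. We omit the overall factor due to torsion. The $\mathcal Q$-exact surface observable included in [3] does not change the integral [17].

The correlators are defined as in [2]. Expand $\Omega$ in $p$ and $x$, integrate each coefficient over $\mathbb H/\Gamma^0(4)$ with the cusps cut off along horocycles, and then remove the cut-off. This gives a formal series
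$$\Phi[e^{2pu+I(x)}]=\sum_{\ell,s\ge0}\frac{(2p)^\ell}{\ell!\,s!}\,\Phi[u^\ell I(x)^s].\tag{4.3}$$
The prescription of [17] used in [3] reduces to this one, since no negative powers of $\bar q$ occur.

We also need $\Omega$ in the dual frame. For $k\in L+K/2$ define the sign
$$\chi_k=(-1)^{B(k-K/2,\,2\mu)},\qquad\text{so that}\qquad \chi_{-k}=(-1)^{4\mu^2}\chi_k .$$
Appendix A shows that the substitution $(\tau,w)\mapsto(-1/\tau,-1/w)$ turns (4.2) into
$$\Omega=\frac2{i\pi}\,h_D\,\vartheta_2^\sigma\,e^{2pu_D+x^2T_D}\sum_{k\in L+K/2}\chi_k\,\psi_k\Big(\tau,w,\frac{-ih_Dx}{2\pi}\Big)\,du_D\wedge dw .\tag{4.4}$$

## 5. Evaluation of $u$-plane integrals

Instead of one modular anti-derivative, we use a different anti-derivative near each cusp, chosen to contribute nothing there. The integral then localizes on the curves where two choices meet.

### 5.1 Anti-derivatives at the cusps

Define
$$R_k(\tau,w,\rho)=\frac1{2\pi}\,e^{-\pi iwk_+^2+\pi i\tau|k_-|^2-2\pi iB(k_-,\rho)}\int_{\mathbb R}\frac{e^{-\pi Yv^2+2\pi v\rho_+}}{k_+-iv}\,dv .\tag{5.1}$$
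Here and below we take the principal value if $k_+=0$. Differentiation in $w$ produces a factor $-\pi i(k_+^2+v^2)$, which cancels the denominator. The remaining Gaussian integral gives
$$\partial_wR_k=-\psi_k .$$

After symmetrizing in $v$, the integral in (5.1) becomes
$$\int_{\mathbb R}e^{-\pi Yv^2}\,\frac{k_+\cosh(2\pi v\rho_+)+iv\sinh(2\pi v\rho_+)}{k_+^2+v^2}\,dv .\tag{5.2}$$
This is bounded uniformly in $k$ when $\rho$ is bounded and ${\rm Re}\,Y$ is bounded away from zero. For each $k$ it tends to zero as ${\rm Re}\,Y\to\infty$. By Cauchy's estimates the same holds for its $\rho$-derivatives.

Consequently, for $\alpha\in L/2$ and any phases $c_k$, the series $R=\sum_{k\in L+\alpha}c_kR_k$ is holomorphic in $(\tau,w,\rho)$ and tends to zero as $w\to-i\infty$.

**Lemma 2.** *Let $\nu$ be a positive multiple of 8. Let $f(\tau)$ be a Laurent series in $q^{1/\nu}$ with finitely many negative powers, convergent for large $y$. For every multi-index $a$,*
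$$\lim_{y\to\infty}\int_0^\nu f(\theta+iy)\,\partial_\rho^aR(\theta+iy,\theta-iy,0)\,d\theta=0 .$$

*Proof.* The $k$-th term of $\partial_\rho^aR$ is $e^{-\pi i\theta k^2-\pi y|k|^2}$ times a factor independent of $\theta$. This factor is bounded by a polynomial in $|k|$ and tends to zero as $y\to\infty$.

The $\theta$-integral pairs the $k$-th term with the coefficient $f_{k^2/2}$ of $q^{k^2/2}$, and the exponentials combine to $e^{-2\pi yk_+^2}$. The coefficient vanishes unless $k^2\ge-C$. In that case $|k_-|^2\le k_+^2+C$ and $|f_{k^2/2}|\le Ce^{Ck_+^2}$. Dominated convergence finishes the proof. ∎

### 5.2 The Mordell distribution

For $t>0$ and a Schwartz function $\varphi$ on $V$, put
$$\langle\mathcal D_t,\varphi\rangle=\sum_{k\in L+K/2}\chi_k\,e^{-\pi tk_+^2}\int_{\mathbb R}\frac{\varphi(k_-+vJ)}{k_+-iv}\,dv .\tag{5.3}$$
At $t=0$ the sum is in general only conditionally convergent. We write $\|\varphi\|$ for a Schwartz seminorm of sufficiently high order. Appendix B proves the following.

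**Lemma 3.**

(a) *As $t\downarrow0$, $\mathcal D_t$ converges to a tempered distribution $\mathcal D$.*

(b) *The support of $\mathcal D$ is exactly $S_J$.*

(c) *If $|l_+|\ge c(1+|l|)^{-n-2}$ for some $c>0$ and all $l\in L+\mu$, then $|\langle\mathcal D-\mathcal D_t,\varphi\rangle|\le\sqrt t\,\|\varphi\|$ for $t\le1$.*

We pair $\mathcal D$ with the Gaussians
$$G_{\tau,x}(z)=\exp\big(\pi i\tau|z|^2-h_D(\tau)\,B(\tilde z,x)\big),\qquad \tilde z=z_-+iz_+J .$$

### 5.3 The contour formula

Let $\mathcal C$ be the horizontal segment from $(-1+i)/2$ to $(1+i)/2$. Its image under $u_D$ leaves $u=0$, encircles $u=1$ counterclockwise and returns to $u=0$. Define
$$Z(p,x)=\frac1{i\pi^2}\int_{\mathcal C}h_D\,\vartheta_2^\sigma\,e^{2pu_D+x^2T_D}\,\langle\mathcal D,G_{\tau,x}\rangle\,du_D .\tag{5.4}$$

**Theorem 1.** *For every $J$ and $\mu$ the correlators in (4.3) exist, and*
$$\Phi[e^{2pu+I(x)}]=Z(p,x)+i\,e^{-2\pi i\mu^2}Z(-p,-ix).\tag{5.5}$$
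*In particular, the series (4.3) converges to an entire function of $(p,x)$, bounded by $Ce^{C(|p|+\|x\|^2)}$ for any norm on $V\otimes\mathbb C$.*

*Proof.* Let $A$ be the one-form obtained from (4.2) by replacing $\psi_k\,du\wedge dw$ with $R_k\,du$. Define $A_D$ from (4.4) in the same way. Both have exterior derivative $\Omega$.

*Periodicity.* For $k\in L+K/2$ we have $k^2\equiv\sigma/4\bmod2$. So $A_D$ is invariant when $\tau$ and $w$ are shifted by 1. A shift by 2 sends $A(p,x)$ to $ie^{-2\pi i\mu^2}A(-p,-ix)$. Since $R_{-k}(-\rho)=-R_k(\rho)$ and $B(2\mu,K)\equiv4\mu^2\bmod 2$, it follows that $A$ is invariant under a shift by 4.

*The difference $A_D-A$.* The coefficient of $A$ is the integral of the coefficient of $\Omega$ from $w$ to $-i/t$, in the limit $t\downarrow0$. In the dual frame this endpoint is $-it$. Therefore
$$A_D-A=\lim_{t\downarrow0}A_D\big|_{w=-it}.$$
Comparing (5.1) with (5.3) gives
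$$\sum_k\chi_kR_k\Big(\tau,-it,\frac{-ih_Dx}{2\pi}\Big)=\frac1{2\pi}\big\langle\mathcal D_t,\,e^{-\pi tz_+^2}G_{\tau,x}\big\rangle .$$
By Lemma 3(a) and the Banach-Steinhaus theorem, the right side tends to $\frac1{2\pi}\langle\mathcal D,G_{\tau,x}\rangle$. So $A_D-A$ is the integrand of (5.4).

*Stokes' theorem.* A fundamental domain for $\Gamma^0(4)$ is $F\cup(F+2)$, where
$$F=\{|{\rm Re}\,\tau|\le1,\ |\tau\pm1|\ge1\}.$$
Cut $F$ along the upper half of the circle $|\tau-i|=1$, and cut $F+2$ along its translate. In the dual frame, the lower piece of $F$ is the strip $|{\rm Re}\,\tau|\le\frac12$, $y\ge\frac12$, and the cut is $\mathcal C$.

Apply Stokes' theorem to each Taylor coefficient in $(p,x)$. Use $A$ on the two upper pieces, $A_D$ on the strip, and the translate of $A_D$ on the last piece. The vertical sides cancel by periodicity. The horocycles contribute zero in the limit, by Lemma 2. The first cut contributes $\int_{\mathcal C}(A_D-A)=Z(p,x)$, and its translate gives the second term of (5.5).

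Finally, $x\mapsto G_{\tau,x}$ is an entire function with values in Schwartz space. Its seminorms are at most $Ce^{C\|x\|^2}$ on the compact contour $\mathcal C$. This proves the last assertion. ∎

**Remark.** The convergence argument also applies to SQCD with $N_f\le3$, for which the question was raised in [19]. Suppose that there are no background fluxes and that the masses avoid the Argyres-Douglas loci. The integrand is then single-valued, and every singular point is a cusp. In a suitable frame near each cusp it has the shape (4.2), with $u$, $h$, $T$ and the measure meromorphic in a root of $q$ [2, 18]. Lemma 2 replaces the integral over each cusp neighbourhood by an integral over its boundary circle. Only integrals over compact sets remain, so the generating function is entire.

## 6. Asymptotics of the $u$-plane integral

### 6.1 The growth exponent

**Theorem 2.** *For every $J$, every $\mu$ and every integer $N\ge0$,*
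$$\sup_{s\ge0,\ x\in V\otimes\mathbb C}\gamma\big[(u^2-1)^NI(x)^s\big]=\frac{b_2-10-m(J)}8-N .\tag{6.1}$$

*Proof.* We work in the dual frame and write $u$ for $u_D$. Then $q$ is a local coordinate at $u=1$. Set $\delta=m(J)/8$, so that the right side of (6.1) is $-1-\sigma/8-\delta-N$.

Fix $s$ and $x$, and put $\Phi_\ell=\Phi[u^\ell(u^2-1)^NI(x)^s]$. Theorem 1 gives
$$\Phi_\ell=\big(1+(-1)^\ell\omega\big)\int_{\mathcal C}u^\ell H(u)\,du,\qquad\omega=i^{\,1-4\mu^2-s},\tag{6.2}$$
where
$$H=q^{N+\sigma/8}\sum_{j=0}^sf_j(q)\,\big\langle\mathcal D,\,B(\tilde z,x)^j\,q^{|z|^2/2}\big\rangle .\tag{6.3}$$
The $f_j$ are holomorphic in $|q|<1$, and $f_s(0)\neq0$.

For small $r$, we may deform $\mathcal C$ to the following contour $\mathcal C_r$. It runs below the cut from $0$ to $1-r$, goes around the circle $|u-1|=r$, and returns above the cut.

*Step 1: the upper bound.* By Lemmas 1 and 3(b), $\mathcal D$ is supported in $|z|^2/2\ge\delta$. Insert a smooth cut-off in the test function, equal to 1 near this set. For every polynomial $P$ and every $\varepsilon>0$ we obtain
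$$\langle\mathcal D,Pq^{|z|^2/2}\rangle=O(|q|^{\delta-\varepsilon}),$$
uniformly in the strip $|{\rm Re}\,\tau|\le\frac12$, $y\ge\frac12$. Hence $H=O(|u-1|^a)$ with $a=N+\sigma/8+\delta-\varepsilon$.

Take $r=1/\ell$. On the circle $u^\ell$ is bounded, so the circle contributes $O(\ell^{-a-1})$. The edges contribute $O\big(\int_{1/\ell}^1e^{-\ell t}t^a\,dt\big)=O(\ell^{-a-1})$. This proves the inequality $\le$ in (6.1).

*Step 2: slower growth constrains $H$.* Suppose that $\Phi_\ell=O(\ell^g)$ for some $g\notin\mathbb Z$. For $|\zeta|>1+r$ we have
$$W(\zeta):=\sum_{\ell\ge0}\frac{\Phi_\ell}{\zeta^{\ell+1}}=\int_{\mathcal C_r}H(u)\Big(\frac1{\zeta-u}+\frac\omega{\zeta+u}\Big)du .$$
Let $\zeta>1$ be close to 1, and enlarge the circle past $\zeta$ to a fixed radius. This shows that $W(\zeta)-2\pi iH(\zeta)$ extends holomorphically to $\zeta=1$.

For large $j$, the series gives $W^{(j)}(\zeta)=O((\zeta-1)^{-g-1-j})$ as $\zeta\downarrow1$. Integrating $j$ times, we find
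$$H=(\text{polynomial in }q)+O(q^{-g-1})\qquad\text{as }q\downarrow0 .\tag{6.4}$$
The property (6.4) is preserved under multiplication by functions holomorphic at $q=0$.

*Step 3: a gap in the support.* Suppose that the left side of (6.1) is smaller than the right side, and choose $g\notin\mathbb Z$ strictly between them. Then (6.4) holds for all $s$ and $x$. By (6.3) and induction on $s$, it also holds for $q^{N+\sigma/8}\langle\mathcal D,B(\tilde z,x)^sq^{|z|^2/2}\rangle$.

The functions $B(\tilde z,x)^s$ span all polynomials on $V$. So for every polynomial $P$, as $y\to\infty$,
$$\langle\mathcal D,Pe^{-\pi y|z|^2}\rangle=\sum_{\lambda\in\mathbb Z-\sigma/8}a_\lambda e^{-2\pi y\lambda}+O(e^{-2\pi y\delta'}),\tag{6.5}$$
where the sum is finite and $\delta'=-g-1-N-\sigma/8>\delta$.

The left side of (6.5) is the Laplace transform of the push-forward of $P\mathcal D$ under $z\mapsto\lambda=|z|^2/2$. Subtract from this push-forward the point masses $a_\lambda$. The result is a tempered distribution $E$ with support bounded below, whose Laplace transform $\widehat E(y)$ is $O(e^{-2\pi y\delta'})$ on the real axis.

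The function $e^{2\pi y\delta'}\widehat E(y)$ is holomorphic and of exponential type in ${\rm Re}\,y\ge1$. It is polynomially bounded on ${\rm Re}\,y=1$ and bounded on $[1,\infty)$. By the Phragmén-Lindelöf principle in the two quadrants, it is polynomially bounded in the whole half-plane. The Paley-Wiener-Schwartz theorem then shows that $E$ is supported in $[\delta',\infty)$. Thus
$$\langle\mathcal D,P(z)\,\beta(|z|^2/2)\rangle=0\qquad\text{for all }\beta\in C_c^\infty(U),\quad U=(-\infty,\delta')\setminus(\mathbb Z-\sigma/8).\tag{6.6}$$

*Step 4: the contradiction.* Polynomials approximate any smooth function, with all derivatives, on compact sets. So (6.6) implies that $\mathcal D$ vanishes on the open set $\{z:|z|^2/2\in U\}$.

But $S_J$ contains the line $z_0+\mathbb RJ$ through a shortest point $z_0\in S_J$. Along this line, $|z|^2/2$ takes every value in $[\delta,\infty)$. Since $\delta<\delta'$, the line meets the open set. This contradicts Lemma 3(b). ∎

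**Corollary.** *The exponent (1.3) lies between $-9/8$ and $(b_2-10)/8$. It takes the upper value exactly when $L_J$ is even. It takes the lower value exactly when $L=\langle1\rangle\oplus n\langle-1\rangle$ in a basis with $J=(1,0,\dots,0)$. No power of $u^2-1$ annihilates all $u$-plane correlators.*

*Proof.* Apply Lemma 1, and note that a unimodular sublattice splits off as an orthogonal summand. The last claim holds because (6.1) is finite for every $N$. ∎

The SW term in (1.1) is a finite sum of residues at $u=\pm1$ [2], so some power of $u^2-1$ annihilates it. Hence the full partition function (1.1) is not of finite type either.

### 6.2 Point observables for generic period points

Theorem 2 allows surface insertions in the lower bound. We now show that they are generically unnecessary. If $4\mu^2$ is even, then $\mathcal D$ is odd under $z\mapsto-z$ and every $\Phi[u^\ell]$ vanishes, so we exclude this case.

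**Theorem 3.** *Let $b_2\ge2$ and let $4\mu^2$ be odd. For Lebesgue-almost every $J$,*
$$\limsup_{\ell\to\infty}\frac{\log|\Phi[u^\ell]|}{\log\ell}=\frac{b_2-10}8 .$$

*Proof.* Appendix C shows that almost every $J$ has the following two properties.

(i) There is $c>0$ with $|l_+|\ge c(1+|l|)^{-n-2}$ for all non-zero $l\in L/2$.

(ii) For every $\kappa\in L+K/2$ and every $\eta>0$, with $d_k=|k_-|^2-|\kappa_-|^2$,
$$\sum_{\substack{k\in L+K/2,\ k\ne\pm\kappa\\ |k_-|\le1}}(1+|k|)^{-1-\eta}\,|d_k|^{-1/2}<\infty .$$

Fix such a $J$. The cosets $L+\mu$ and $L+K/2$ do not contain $0$, because $4\mu^2$ is odd. By (i), $L_J=0$. Hence $m(J)=0$, and the vectors $k_-$ with $k\in L+K/2$ are dense in $J^\perp$. The upper bound follows from Theorem 2.

Suppose that the exponent is smaller than claimed. Steps 2 and 3 above, with $s=N=0$, give (6.6) for $P=1$ and some $\delta'>0$. So $\mathcal D$ annihilates all radial test functions supported in $0<|z|^2<\lambda_0$, for some $0<\lambda_0<\frac12$.

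Choose $\kappa\in L+K/2$ with $0<|\kappa_-|^2<\lambda_0$. Choose $\beta\in C_c^\infty(-1,1)$ with $\beta\ge0$ and $\beta(0)>0$, and put
$$\varphi_\varepsilon(z)=\varepsilon^{-1/2}\,\beta\Big(\frac{|z|^2-|\kappa_-|^2}\varepsilon\Big).$$
Then $\langle\mathcal D,\varphi_\varepsilon\rangle=0$ for small $\varepsilon$. We have $\|\varphi_\varepsilon\|=O(\varepsilon^{-a})$ for some $a>0$. With $t=\varepsilon^{2a+2}$, Lemma 3(c) gives $\langle\mathcal D_t,\varphi_\varepsilon\rangle\to0$ as $\varepsilon\to0$.

On the other hand, rescaling $v$ in (5.3) gives
$$\langle\mathcal D_t,\varphi_\varepsilon\rangle=\sum_{|k_-|\le1}\chi_k\,e^{-\pi tk_+^2}\int_{\mathbb R}\beta\Big(\frac{d_k}\varepsilon+v^2\Big)\frac{k_+}{k_+^2+\varepsilon v^2}\,dv .\tag{6.7}$$
Since $\chi_{-\kappa}=-\chi_\kappa$, the two terms $k=\pm\kappa$ together tend to $2\chi_\kappa\kappa_+^{-1}\int\beta(v^2)\,dv$, which is not zero.

For the other terms we use two bounds:
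$$\int_{\mathbb R}\beta(d_k/\varepsilon+v^2)\,dv\le C\Big(\frac{\varepsilon}{|d_k|}\Big)^{1/2},\qquad \frac{e^{-\pi tk_+^2}}{|k_+|}\le\frac{C_\eta\,t^{-\eta/2}}{(1+|k|)^{1+\eta}} .$$
The second holds because $k_+$ never vanishes and only finitely many $k$ in the sum have $|k_+|\le1$. By (ii), these terms add up to $O(\varepsilon^{1/2}t^{-\eta/2})$, which tends to zero for small $\eta$. So (6.7) has a non-zero limit, a contradiction. ∎

Thus for $b_2>10$ and almost every $J$, the $u$-plane correlators of point observables are unbounded. They are not subleading to SW contributions of simple type, which are $O(1)$.

### 6.3 The diagonal period point

We finish with the case studied numerically in [3]. Take $L$ diagonal, $J=(1,0,\dots,0)$, $\mu=(\frac12,0,\dots,0)$ and $K_1\equiv3\bmod4$. The sum in (5.3) factorizes, and
$$\sum_{j\in\mathbb Z}\frac{(-1)^j}{j+\frac12-iv}=\frac\pi{\cosh\pi v}.$$
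Therefore
$$\langle\mathcal D,q^{|z|^2/2}\rangle=-\pi\,\vartheta_2^n\,\mathcal M(\tau),\qquad\mathcal M(\tau)=\int_{\mathbb R}\frac{e^{\pi i\tau v^2}}{\cosh\pi v}\,dv .$$
This is the classical Mordell integral. Since $\sigma+n=1$, the dependence on $b_2$ cancels in (5.4).

The integrand vanishes at $u=1$, so the contour collapses onto the cut. For even $\ell$,
$$\Phi[u^\ell]=\frac4\pi\int_0^1u^\ell\ {\rm Im}\big[\vartheta_2\,h_D\,\mathcal M\big]_{\tau=\frac12+iy}\,du .\tag{6.8}$$
As $y\to\infty$ we have $1-u\sim32e^{-2\pi y}$, and the imaginary part is asymptotic to $4\sin(\pi/8)\,e^{-\pi y/4}y^{-1/2}$. Substituting $u=1-t/\ell$ gives
$$\Phi[u^\ell]\sim\frac{2^{31/8}}{\sqrt\pi}\,\sin\Big(\frac\pi8\Big)\,\Gamma\Big(\frac98\Big)\ \ell^{-9/8}(\log\ell)^{-1/2}\qquad(\ell\text{ even}).\tag{6.9}$$
The ratio of (6.9) to $1/(\ell\log\ell)$ is proportional to $\ell^{-1/8}(\log\ell)^{1/2}$. This is stationary at $\log\ell=4$ and varies slowly, which makes the two laws hard to distinguish in the range $\ell\le4000$ tabulated in [3].

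For generic $J$ we have determined the exponent only. The corrections of order $\ell^{o(1)}$ remain open.

## Appendix A. Siegel-Narain theta function

Put $(\tau',w',\rho')=(-1/\tau,-1/w,\rho/\tau)$. Then $Y=Y'\,(-i\tau)(iw)$ and
$$\frac{\rho_+^2}Y=\frac{\rho_+'^2}{Y'}+\frac{i\rho_+^2}\tau .$$
We take the Fourier transform of (4.1) with kernel $e^{2\pi iB(k,k')}$. The negative directions give
$$(-i\tau)^{-n/2}\,e^{\pi i\rho_-^2/\tau}\,e^{\pi i\tau'|k'_-|^2-2\pi iB(k'_-,\rho')}.$$
The positive direction gives
$$\int_{\mathbb R}\Big(a+\frac{i\rho_+}Y\Big)e^{-\pi iwa^2+2\pi iak'_+}\,da=\frac{(iw)^{-1/2}}w\Big(k'_++\frac{i\rho'_+}{Y'}\Big)e^{-\pi iw'k_+'^2}.$$
So the transform of $\psi_k(\tau,w,\rho)$ is $-iw^{-2}(-i\tau)^{-b_2/2}e^{\pi i\rho^2/\tau}\psi_{k'}(\tau',w',\rho')$. Poisson summation now yields
$$\sum_{k\in L+\mu}e^{\pi iB(k,K)}\psi_k(\tau,w,\rho)\,dw=-i(-i\tau)^{-b_2/2}e^{\pi i\rho^2/\tau}\sum_{k\in L+K/2}\chi_k\,\psi_k(\tau',w',\rho')\,dw' .$$

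Insert this in (4.2) and use (2.3). The total power of $-i\tau'$ is $b_2/2+\sigma/2-1=0$. The factor $e^{\pi i\rho^2/\tau}$ cancels the inhomogeneous term of $T$. Finally $\rho'=-ih_D(\tau')x/2\pi$. This proves (4.4).

## Appendix B. Proof of Lemma 3

Let $\phi(a)=a/(1+a^2)$. For a Schwartz function $f$ on $\mathbb R$,
$$\Big|\int\frac{f(v)}{a-iv}\,dv-\phi(a)\int f(v)\,dv\Big|\le\frac{\|f\|}{1+a^2}.\tag{B.1}$$
For $|a|\ge1$ this follows from $|(a-iv)^{-1}-a^{-1}|\le|v|/a^2$. For $|a|\le1$, the even part of $f$ contributes at most $\pi\sup|f|$ to the first integral, and the odd part at most $\int|f_{\rm odd}(v)/v|\,dv$.

Put $\varphi_0(z_-)=\int\varphi(z_-+vJ)\,dv$. By (B.1), the integral in (5.3) equals $\phi(k_+)\varphi_0(k_-)+e_k$, where
$$|e_k|\le\|\varphi\|\,(1+k_+^2)^{-1}(1+|k_-|)^{-n-1}.$$
Hence $\sum_k\chi_ke^{-\pi tk_+^2}e_k$ converges absolutely at $t=0$. It differs from its value there by at most $\sqrt t\,\|\varphi\|$, since $\int\min\big(\pi t,(1+a^2)^{-1}\big)\,da=O(\sqrt t)$.

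By Poisson summation, the remaining part of (5.3) is
$$\sum_{l\in L+\mu}c_l\,(\widehat\phi*g_t)(l_+)\,\widehat\varphi_0(l_-),\tag{B.2}$$
where $|c_l|=1$ and
$$\widehat\phi(\xi)=\pi i\,{\rm sgn}(\xi)\,e^{-2\pi|\xi|},\qquad g_t(\xi)=t^{-1/2}e^{-\pi\xi^2/t}.$$

**(a)** For $t\le1$ we have $|\widehat\phi*g_t(\xi)|\le Ce^{-2\pi|\xi|}$. Also $\widehat\phi*g_t\to\widehat\phi$ pointwise, including at $\xi=0$, where both vanish. By dominated convergence, (B.2) has a limit, which is bounded by a seminorm of $\varphi$.

**(c)** Treating $|\xi'|<|\xi|$ and $|\xi'|\ge|\xi|$ separately, one finds
$$|\widehat\phi(\xi-\xi')-\widehat\phi(\xi)|\le C\,|\xi'|\,(1+|\xi|^{-1})\,e^{2\pi|\xi'|-2\pi|\xi|}.$$
Integrating against $g_t(\xi')$ gives
$$|\widehat\phi*g_t(\xi)-\widehat\phi(\xi)|\le C\sqrt t\,(1+|\xi|^{-1})\,e^{-2\pi|\xi|}.$$
Under the hypothesis of (c), $|l_+|^{-1}$ grows at most polynomially. The total error in (B.2) is then at most $\sqrt t\,\|\varphi\|$.

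**(b)** Each $\mathcal D_t$ is supported in $S_J$, and hence so is $\mathcal D$. For the converse, write $v=z_+$ and differentiate on the open set $v\ne0$:
$$\partial_v\mathcal D=i\sum_{k\in L+K/2}\chi_k\ \delta_{k_-}\otimes\frac{dv}{(k_+-iv)^2}.$$
This series converges in total variation on compact sets. It defines a measure carried by countably many parallel lines. Its density on the line $k_-+\mathbb RJ$ is
$$i\sum_{k':\ k'_-=k_-}\frac{\chi_{k'}}{(k'_+-iv)^2}.$$
The $k'_+$ in this sum are distinct. The density is therefore a meromorphic function of $v\in\mathbb C$ with a double pole at $v=-ik_+$, and its real zeros are isolated.

So every line $k_-+\mathbb RJ$ lies in the support of $\mathcal D$. The union of these lines is $L+K/2+\mathbb RJ$, and the support is closed. ∎

## Appendix C. Generic period points

We prove properties (i) and (ii) of Section 6.2, for $n\ge1$. The period points form two copies of hyperbolic $n$-space. On a closed geodesic ball $\mathcal K$, the norms $|\cdot|$ defined by different $J$ are uniformly equivalent.

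**(i)** For non-zero $l\in L/2$, the set of $J\in\mathcal K$ with $|B(l,J)|<\varepsilon$ has measure at most $C\varepsilon$, uniformly in $l$. Since $\sum_l(1+|l|)^{-n-2}<\infty$, the Borel-Cantelli lemma gives (i).

**(ii)** It suffices to fix $\kappa$ and a rational $\eta$. We may also work on a ball $\mathcal K$ on which $|\kappa_-|$ is bounded away from zero.

First we show that each term is finite almost everywhere. The function
$$d_k=B(k,J)^2-B(\kappa,J)^2-(k^2-\kappa^2)$$
is real analytic in $J$. If it vanishes identically, then $B(k,\cdot)^2-B(\kappa,\cdot)^2=(k^2-\kappa^2)B$ as quadratic forms. Taking traces gives $n(k^2-\kappa^2)=0$, and then $k=\pm\kappa$.

Now let $k$ be large, with $|k_-|\le1$ somewhere on $\mathcal K$. Then $k^2\asymp|k|^2$. Use geodesic polar coordinates $(\varrho,\theta)$ centred at $\pm k/\sqrt{k^2}$, and put $r=|k_-|=\sqrt{k^2}\sinh\varrho$. The volume element is at most $(k^2)^{-n/2}r^{n-1}dr\,d\theta$.

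Along each ray in $\mathcal K$, the function $|\kappa_-|$ has derivative $O(1/|k|)$ with respect to $r$. So $r-|\kappa_-|$ has slope at least $\frac12$. Since $|d_k|\ge c\,\big|r-|\kappa_-|\big|$, we obtain
$$\int_{\mathcal K\cap\{|k_-|\le1\}}|d_k|^{-1/2}\,dJ=O(|k|^{-n}).$$
The lattice has rank $n+1$, so $\sum_k|k|^{-n-1-\eta}$ converges. The tail of the series in (ii) is therefore integrable over $\mathcal K$, and hence finite almost everywhere. ∎
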